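\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{obs}[thm]{Observation}
\newtheorem{ques}[thm]{Question}

\newcommand{\bb}{{\mathfrak b}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\cf}{{\mathrm{cf}}}
\newcommand{\osc}{{\mathrm{osc}}}
\newcommand{\SP}{{\mathsf{SP}}}
\newcommand{\A}{{\cal A}}
\newcommand{\sub}{\subseteq}
\newcommand{\sem}{\setminus}

\title{The strong polarized relation at successor cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\kappa=\nu^+$. We prove that the strong polarized relation
$\binom{\kappa^+}{\kappa}\to\binom{\kappa^+}{\kappa}$ fails if $2^\nu=\nu^+$, and that for regular $\nu$ it also fails if
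$2^\nu=\nu^{++}$ or $\dd_\nu=\nu^+$. No assumption is made on $2^\kappa$. In particular,
$\binom{\omega_2}{\omega_1}\not\to\binom{\omega_2}{\omega_1}$ is true in every model of $2^{\aleph_0}\leq\aleph_2$.
It also follows from Chang's conjecture. The question whether the strong polarized relation can hold at a successor cardinal thus has a
negative answer under $2^{<\kappa}=\kappa$ and in the first degenerate case over a regular $\nu$. For larger $2^\nu$ it remains open in general.
\end{abstract}

\section{Introduction}

Polarized partition relations, the rectangular form of Ramsey's theorem, were studied systematically by Erd\H{o}s, Hajnal, and
Rado~\cite{EHR65}. Through the work of Garti and Shelah they have become closely tied to cardinal invariants, on $\omega$
as well as on uncountable cardinals. Here we use higher cardinal invariants to obtain a negative relation at successor cardinals.

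For an infinite cardinal $\kappa$, the {\em strong polarized relation}
\[ \binom{\kappa^+}{\kappa}\to\binom{\kappa^+}{\kappa}, \]
which we abbreviate by $\SP(\kappa)$, says that every $c:\kappa^+\times\kappa\to 2$ is constant on a set $\Gamma\times R$ with
$|\Gamma|=\kappa^+$ and $|R|=\kappa$. The basic results are these:
\begin{enumerate}
\item[(i)] $\SP(\kappa)$ fails if $2^\kappa=\kappa^+$~\cite{EHR65} (see~\cite{GS16b} for a refinement in terms of the reaping number),
\item[(ii)] $\SP(\kappa)$ holds if the splitting number at $\kappa$ exceeds $\kappa^+$, so it is consistent for $\kappa=\omega$ and for
supercompact $\kappa$~\cite{GS12b},
\item[(iii)] modulo large cardinals, $\SP(\kappa)$ is consistent for some singular strong limit $\kappa$~\cite{GS12a}.
\end{enumerate}
This leaves the problem of whether $\SP(\kappa)$ can hold at a successor cardinal, and first of all at $\omega_1$; see the survey of
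Garti and Shelah~\cite{GS16a}. One might expect that it can. At $\omega$ the relation follows from Martin's axiom with large continuum, and
there are analogs of that axiom at $\omega_1$ which are compatible with CH and $2^{\aleph_1}>\aleph_2$. Moreover,
Laver~\cite{La82} obtained from a huge cardinal a model of CH in which every $c:\omega_2\times\omega_1\to 2$ is constant on a rectangle with both
sides uncountable. As far as we know, it was undecided even whether $\SP(\omega_1)$ is compatible with CH. We show that it is not, and more.

\begin{thm}\label{main}
Let $\kappa=\nu^+$. Then $\SP(\kappa)$ fails in each of the following cases.
\begin{enumerate}
\item $2^\nu=\nu^+$.
\item $\nu$ is regular and $2^\nu\leq\nu^{++}$.
\item $\nu$ is regular and $\dd_\nu=\nu^+$.
\end{enumerate}
\end{thm}

So, at a successor cardinal, the hypothesis on $2^\kappa$ in (i) can be replaced by a weak hypothesis one cardinal below. Part (1) settles
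the problem for all successor cardinals with $2^{<\kappa}=\kappa$, the usual setting of higher cardinal invariants. We do {\em not}
settle it in ZFC: we cannot rule out a model of $\SP(\omega_1)$ with $2^{\aleph_0}\geq\aleph_3$. Corollary~\ref{necessary} lists what such a model must satisfy.

Our method has a parallel in Brendle's work on the higher meager ideal~\cite[Theorems 1 and 13]{Br19}. There a function $g$ prescribes the lengths of
certain stretches in an object $\Phi_-(g)$, and from an opposing object $A$ one reads off bounds $\Phi_+(A)$. Wherever $g$ escapes these
bounds, the corresponding stretch is long enough to defeat $A$. We build such connections for colorings, once on $\kappa$ and once on $\nu$.
As in~\cite[Theorem 13]{Br19}, we move between the two cardinals by one-to-one maps on pieces of size $\nu$ and the pigeonhole principle.
The new point is that {\em both} answers to the question whether $\bb_\kappa=\kappa^+$ lead to a counterexample. If the answer is yes, an unbounded family
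produces the rows of the coloring. If it is no, we get $\kappa^+$ many almost disjoint functions from $\kappa$ to $\nu$, which carry the
problem down to $\nu$, where we ask the same question about $\bb_\nu$.

Several ingredients are borrowed. Intervals of a club were used to compare splitting with domination by Raghavan and Shelah~\cite{RS18}.
The counting in Lemma~\ref{osc} is a variant of Todor\v{c}evi\'c's oscillation~\cite{To88}. Colorings of the kind
built in Proposition~\ref{colCH} go back to Prikry~\cite{Pr72}, who obtained them by forcing. We also rely on the rectangular colorings of Moore and Shelah (Fact~\ref{rect}).

Section~\ref{ZFC} contains the proof of Theorem~\ref{main}. In Section~\ref{models} we check that all cases of the proof occur with
$2^\kappa>\kappa^+$, discuss the limits of the result, and state what is left open.

\bigskip

{\sc Preliminaries.} Throughout, $\nu$ is an infinite cardinal, $\kappa=\nu^+$, and $\lambda=\kappa^+$. We write $\nu\cdot\nu$ for the ordinal product.

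Let $\theta$ be regular. ``Almost all $\alpha<\theta$'' means all but fewer than $\theta$ many. For $f,g\in\theta^\theta$ put $f\leq^* g$ if
$f(\alpha)\leq g(\alpha)$ for almost all $\alpha$. The least sizes of an unbounded and of a cofinal subset of $(\theta^\theta,\leq^*)$ are $\bb_\theta$ and $\dd_\theta$, so
$\theta^+\leq\bb_\theta\leq\dd_\theta\leq 2^\theta$. By taking maxima with constant functions, one finds $\dd_\theta$ many functions which are cofinal for
everywhere domination. An {\em unbounded chain} is an unbounded $\leq^*$-increasing sequence $(b_\xi:\xi<\bb_\theta)$ of nondecreasing functions in $\theta^\theta$.
Such chains exist. Note that $b_\xi\not\leq^* h$ implies $b_\eta\not\leq^* h$ for all $\eta\geq\xi$.

A function into $2$ {\em splits} a set $S$ if it takes both values on $S$. The {\em rows} of $c:\lambda\times\kappa\to 2$ are the
functions $c(\gamma,\cdot)$, and its {\em columns} are the functions $c(\cdot,\alpha)$. Consider two properties of $c$:
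\begin{itemize}
\item[(R)] every $R\in[\kappa]^\kappa$ is split by the $\gamma$-th row for almost all $\gamma<\lambda$,
\item[(C)] every $A\sub\lambda$ of order type $\nu\cdot\nu$ is split by the $\alpha$-th column for almost all $\alpha<\kappa$.
\end{itemize}
A coloring with either property is a counterexample to $\SP(\kappa)$. For (C), use that every $\Gamma\in[\lambda]^\lambda$ has a subset of order type $\nu\cdot\nu$.

\section{ZFC results}\label{ZFC}

We start with the connection on $\kappa$. It rests on the following theorem.

\begin{fact}\label{rect}
There is $o:[\kappa]^2\to 2$ such that for all $A,B\in[\kappa]^\kappa$ and $i<2$ there are $\alpha\in A$ and $\beta\in B$ with $\alpha<\beta$ and $o(\alpha,\beta)=i$.
\end{fact}

For $\nu=\omega$ this is due to Moore~\cite{Mo06}, and for uncountable $\nu$ to Shelah. A uniform proof for regular $\nu$ is in~\cite{RT13}. For
singular $\nu$ it is an instance of $\mathrm{Pr}_1(\nu^+,\nu^+,\cf(\nu),\cf(\nu))$~\cite[Chapter II]{Sh94}.

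\begin{thm}\label{tukey}
There are $\Phi_-:\kappa^\kappa\to 2^\kappa$ and $\Phi_+:[\kappa]^\kappa\to\kappa^\kappa$ such that $\Phi_-(g)$ splits $R$ whenever $g\not\leq^*\Phi_+(R)$.
\end{thm}

\begin{proof}
Given $g$, let $C$ be the club of all $\delta<\kappa$ with $g[\delta]\sub\delta$. Write $\alpha^*$ for the least element of $C$ strictly above $\alpha$, and put
\[ \Phi_-(g)(\alpha)=o(\alpha,\alpha^*). \]

Given $R$, $\xi<\kappa$, and $i<2$, let $B^i_\xi$ be the set of $\beta<\kappa$ for which there is no $\alpha\in R\cap[\xi,\beta)$ with $o(\alpha,\beta)=i$.
By Fact~\ref{rect}, applied to $A=R\sem\xi$, the set $B^i_\xi$ is bounded in $\kappa$. Let $\Phi_+(R)(\xi)$ be an upper bound of $B^0_\xi\cup B^1_\xi$.

Suppose $g(\xi)>\Phi_+(R)(\xi)$, and let $\beta=\xi^*$. Since $\xi<\beta\in C$, we have $\beta>g(\xi)$, so $\beta$ is in neither $B^0_\xi$ nor $B^1_\xi$.
Hence for each $i<2$ there is $\alpha\in R\cap[\xi,\beta)$ with $o(\alpha,\beta)=i$. No element of $C$ lies strictly between $\xi$ and $\beta$. Therefore
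$\alpha^*=\beta$ and $\Phi_-(g)(\alpha)=i$.
\end{proof}

\begin{cor}\label{small}
If $\bb_\kappa=\lambda$, there is a coloring with property {\rm (R)}.
\end{cor}

\begin{proof}
Take an unbounded chain $(g_\gamma:\gamma<\lambda)$ in $\kappa^\kappa$ and let the $\gamma$-th row be $\Phi_-(g_\gamma)$. For each $R$,
almost all $\gamma$ satisfy $g_\gamma\not\leq^*\Phi_+(R)$.
\end{proof}

We turn to the case $\bb_\kappa>\lambda$. The next lemma is folklore.

\begin{lem}\label{chain}
Assume $\bb_\kappa>\lambda$. There are ordinals $\tau_\alpha<\kappa$ $(\alpha<\kappa)$ and functions $f_\gamma\in\prod_{\alpha<\kappa}\tau_\alpha$ and
$u_\gamma\in\nu^\kappa$ $(\gamma<\lambda)$ such that for every $D\sub\lambda$ of size at most $\nu$ and almost all $\alpha<\kappa$,
\begin{itemize}
\item the map $\pi_\alpha:\gamma\mapsto f_\gamma(\alpha)$ is strictly increasing on $D$, and
\item the map $\gamma\mapsto u_\gamma(\alpha)$ is one-to-one on $D$.
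\end{itemize}
\end{lem}

\begin{proof}
Recursively choose $f_\gamma\in\kappa^\kappa$ for $\gamma\leq\lambda$ such that $\beta<\gamma$ implies $f_\beta(\alpha)<f_\gamma(\alpha)$ for almost all $\alpha$.
This is possible at every stage, including the last, because $\lambda<\bb_\kappa$. Put $\tau_\alpha=f_\lambda(\alpha)+1$. After changing each $f_\gamma$ on a
bounded set we have $f_\gamma(\alpha)<\tau_\alpha$ for all $\alpha$. The first item holds since $D$ has at most $\nu$ pairs and $\kappa$ is regular.
For the second, fix one-to-one maps $e_\alpha:\tau_\alpha\to\nu$ and let $u_\gamma(\alpha)=e_\alpha(f_\gamma(\alpha))$.
\end{proof}

Whenever $\bb_\kappa>\lambda$, we keep the notation $\tau_\alpha,f_\gamma,\pi_\alpha,e_\alpha,u_\gamma$ of this lemma and its proof.
The following argument is the simplest way to use it, and it works for singular $\nu$ too.

\begin{prop}\label{colCH}
If $2^\nu=\kappa$ and $\bb_\kappa>\lambda$, there is a coloring with property {\rm (C)}.
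\end{prop}

\begin{proof}
List $[\nu]^\nu$ as $\{S_\xi:\xi<\kappa\}$. For $A\in[\lambda]^\nu$, the set $\{u_\gamma(\alpha):\gamma\in A\}$ has size $\nu$ for almost all $\alpha$.
So there is $t_A\in\kappa^\kappa$ such that this set equals $S_{t_A(\alpha)}$ for almost all $\alpha$. By Hausdorff's formula there are only $\lambda$ many $A$.
Hence some $t\in\kappa^\kappa$ satisfies $t_A\leq^* t$ for all of them.

For each $\alpha$, the family $\{S_\xi:\xi\leq t(\alpha)\}$ consists of at most $\nu$ sets of size $\nu$. Picking two new points from each, in a recursion of
length at most $\nu$, we find $w_\alpha:\nu\to 2$ which splits them all. Put $c(\gamma,\alpha)=w_\alpha(u_\gamma(\alpha))$. Then every $A\in[\lambda]^\nu$ is split by almost all columns.
\end{proof}

If $2^\nu>\kappa$, the images of the sets $A$ can no longer be listed in $\kappa$ steps. We replace the list by a second connection, this time on $\nu$.
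It applies to sets of order type $\nu\cdot\nu$, and this is the reason for the form of (C).

Assume $\nu$ is regular. Fix $\tau<\kappa$ and a one-to-one $e:\tau\to\nu$. For $\beta<\sigma<\tau$ and $k<\nu$, say $\beta$ is {\em $k$-close} to $\sigma$ if
\[ e(\sigma)\leq k<e(\zeta)\quad\mbox{for all }\zeta\in[\beta,\sigma). \]
Then every ordinal in $[\beta,\sigma)$ is $k$-close to $\sigma$ as well. If $\cf(\sigma)=\nu$ and $e(\sigma)\leq k$, then all sufficiently large $\beta<\sigma$ are
$k$-close to $\sigma$, because fewer than $\nu$ ordinals $\zeta$ have $e(\zeta)\leq k$.

Say that a nondecreasing $h\in\nu^\nu$ {\em controls} $S\sub\tau$ if there is $\Sigma\sub\tau$ such that for every $k<\nu$,
\begin{itemize}
\item[(a)] some $\sigma\in\Sigma$ satisfies $k\leq e(\sigma)\leq h(k)$, and
\item[(b)] for each $\sigma\in\Sigma$ with $e(\sigma)\leq k$ there is $\beta\in S$ which is $k$-close to $\sigma$ and satisfies $e(\beta)\leq h(k)$.
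\end{itemize}

\begin{lem}\label{osc}
There is $\Psi:\nu^\nu\to 2^\tau$ such that $\Psi(b)$ splits $S$ whenever $h$ controls $S$, $b$ is nondecreasing, and $b\not\leq^* h\circ h$.
\end{lem}

\begin{proof}
For $\beta<\tau$ let
\[ E(\beta)=\bigl\{\min\{e(\xi):\beta\leq\xi\leq\zeta\}\;:\;\beta\leq\zeta<\tau\bigr\}. \]
The minima do not increase with $\zeta$. So $E(\beta)$ is a finite subset of $\nu$ with maximum $e(\beta)$. If $\beta$ is $k$-close to $\sigma$, then
\begin{equation}\label{ext}
E(\beta)=E(\sigma)\cup F\quad\mbox{for some nonempty }F\sub(k,e(\beta)].
\end{equation}
Indeed, the $\zeta<\sigma$ contribute values in $(k,e(\beta)]$, and for $\zeta\geq\sigma$ the minima over $[\beta,\zeta]$ and over $[\sigma,\zeta]$ agree.
Since $\max E(\sigma)=e(\sigma)\leq k$, the set $F$ lies above $E(\sigma)$.

Let $\osc_b(\beta)$ be the number of pairs $m<n$ of consecutive elements of $E(\beta)$ with $n>b(m)$. Let $\Psi(b)(\beta)$ be the parity of $\osc_b(\beta)$.

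Now let $h$, $S$, $\Sigma$, and $b$ be as in the assumption. Take $k$ with $b(k)>h(h(k))$. By (a) there is $\sigma\in\Sigma$ such that $m=e(\sigma)$ lies in $[k,h(k)]$.
By (b), applied to $m$, there is $\beta\in S$ which is $m$-close to $\sigma$ and satisfies
\[ e(\beta)\leq h(m)\leq h(h(k))<b(k)\leq b(m). \]
By (\ref{ext}), every consecutive pair $m'<n'$ of $E(\beta)$ which is not a pair of $E(\sigma)$ has $m\leq m'$ and $n'\leq e(\beta)$. Thus $n'\leq b(m)\leq b(m')$, and the pair is not counted. Hence
$\osc_b(\beta)=\osc_b(\sigma)$.

Next take $l\geq\max\{m,b(m)\}$ with $b(l)>h(h(l))$. By (a) we have $h(l)\geq l$, so $b(l)>h(l)$. By (b) there is $\beta'\in S$ which is $l$-close to $\sigma$ and satisfies
$e(\beta')\leq h(l)<b(l)$. Write $E(\beta')=E(\sigma)\cup F'$ as in (\ref{ext}). The pair $m<\min F'$ is counted, since $\min F'>l\geq b(m)$. A pair $m'<n'$ inside $F'$ is not,
since $n'\leq e(\beta')<b(l)\leq b(m')$. Hence $\osc_b(\beta')=\osc_b(\sigma)+1$, and $\Psi(b)$ takes different values at $\beta$ and $\beta'$.
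\end{proof}

We need controlling functions which depend on a set $A$ only through a dominating function for $A$, however $A$ is embedded into $\tau$.

\begin{lem}\label{uniform}
Let $\nu$ be regular and let $D$ be a set of ordinals of size $\nu$. The subsets of $D$ of order type $\nu\cdot\nu$ can be covered by $\dd_\nu$ many families $\A$ with the
following property. For all $\tau$ and $e$ as above and every strictly increasing $\pi:D\to\tau$, there is a single $h$ which controls $\pi[A]$ for all $A\in\A$.
\end{lem}

\begin{proof}
Let $\Delta$ be the set of $\delta<\sup D$ of cofinality $\nu$ such that $D\cap\delta$ is cofinal in $\delta$. Each $\delta\in\Delta$ is determined by $\min(D\sem\delta)$, so we may fix a one-to-one map
$n:D\cup\Delta\to\nu$. A set $A\sub D$ of order type $\nu\cdot\nu$ consists of $\nu$ consecutive blocks of order type $\nu$. Let $\Delta_A\sub\Delta$ be the set of suprema of these blocks.
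Say that $G\in\nu^\nu$ {\em fits} $A$ if for every $j<\nu$,
\begin{itemize}
\item[(a$'$)] some $\delta\in\Delta_A$ satisfies $j\leq n(\delta)\leq G(j)$, and
\item[(b$'$)] if $\delta\in\Delta_A$, $d\in D\cap\delta$, and $n(\delta),n(d)\leq j$, then there is $a\in A\cap[d,\delta)$ with $n(a)\leq G(j)$.
\end{itemize}
As $|\Delta_A|=\nu$ and $\nu$ is regular, some function fits $A$, and so does every function above it. Let $G$ range over an everywhere dominating family of size $\dd_\nu$. Then the families
$\A_G=\{A:G\mbox{ fits }A\}$ cover all $A$.

Fix $G$, $\tau$, $e$, and $\pi$. For $\delta\in\Delta$ put $\bar\delta=\sup\pi[D\cap\delta]$. Then $\bar\delta<\tau$ and $\cf(\bar\delta)=\nu$, and the map $\delta\mapsto\bar\delta$ is one-to-one.
Let $k<\nu$. Fewer than $\nu$ many $\delta\in\Delta$ have $e(\bar\delta)\leq k$. For each of them choose $d_{\delta,k}\in D\cap\delta$ such that $\pi(d_{\delta,k})$ is $k$-close to $\bar\delta$. Let $j_k<\nu$ be
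strictly larger than $n(\delta)$ and $n(d_{\delta,k})$ for all these $\delta$. Finally choose a nondecreasing $h\in\nu^\nu$ such that, for all $k$,
\begin{itemize}
\item $e(\pi(d))\leq h(k)$ whenever $d\in D$ and $n(d)\leq G(j_k)$, and
\item $e(\bar\delta)\leq h(k)$ whenever $\delta\in\Delta$ and $n(\delta)\leq G(j_k)$.
\end{itemize}

Let $A\in\A_G$. We check that $\Sigma=\{\bar\delta:\delta\in\Delta_A\}$ witnesses that $h$ controls $\pi[A]$. Fix $k$. By (a$'$) there is $\delta\in\Delta_A$ with $j_k\leq n(\delta)\leq G(j_k)$.
The first inequality gives $e(\bar\delta)>k$ and the second gives $e(\bar\delta)\leq h(k)$. This is (a). If $\delta\in\Delta_A$ and $e(\bar\delta)\leq k$, then (b$'$) yields $a\in A\cap[d_{\delta,k},\delta)$ with $n(a)\leq G(j_k)$.
So $\pi(a)$ is $k$-close to $\bar\delta$ and $e(\pi(a))\leq h(k)$. This is (b).
\end{proof}

\begin{thm}\label{columns}
Assume $\nu$ is regular, $\bb_\nu=\kappa$, and $\bb_\kappa>\max\{\lambda,\dd_\nu\}$. Then there is a coloring with property {\rm (C)}.
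\end{thm}

\begin{proof}
Let $(b_\xi:\xi<\kappa)$ be an unbounded chain in $\nu^\nu$. Let $\Psi_\alpha$ be given by Lemma~\ref{osc} for $\tau_\alpha$ and $e_\alpha$. Since $\lambda=\nu^{++}$, there is a family
${\cal D}\sub[\lambda]^\nu$ of size $\lambda$ which is cofinal under inclusion.

Let $D\in{\cal D}$, and let $\A$ be one of the families which Lemma~\ref{uniform} provides for $D$. For almost all $\alpha$, the map $\pi_\alpha$ is strictly increasing on $D$. For such $\alpha$ there is $h$
which controls all $\pi_\alpha[A]$, $A\in\A$, with respect to $\tau_\alpha$ and $e_\alpha$. Let $t_{D,\A}(\alpha)$ be the least $\xi<\kappa$ with $b_\xi\not\leq^* h\circ h$. For the other $\alpha$ let $t_{D,\A}(\alpha)=0$.
There are fewer than $\bb_\kappa$ pairs $(D,\A)$, so a single $t\in\kappa^\kappa$ eventually dominates all $t_{D,\A}$. Put
\[ c(\gamma,\alpha)=\Psi_\alpha(b_{t(\alpha)})(f_\gamma(\alpha)). \]

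Every $A\sub\lambda$ of order type $\nu\cdot\nu$ is contained in some $D\in{\cal D}$ and belongs to one of the families $\A$ for $D$. For almost all $\alpha$, the map $\pi_\alpha$ is strictly increasing on $D$ and $t(\alpha)\geq t_{D,\A}(\alpha)$.
For these $\alpha$, Lemma~\ref{osc} shows that $\Psi_\alpha(b_{t(\alpha)})$ splits $\pi_\alpha[A]$. That is, the $\alpha$-th column splits $A$.
\end{proof}

In the one remaining case we go back to the rows.

\begin{thm}\label{rows}
Assume $\nu$ is regular and $\bb_\nu=2^\nu=\lambda<\bb_\kappa$. Then there is a coloring with property {\rm (R)}.
\end{thm}

\begin{proof}
First note that any $\kappa$ many sets $S\in[\nu]^\nu$ are split by a single function. For, as $\kappa<\bb_\nu$, some $b\in\nu^\nu$ eventually dominates all the maps $k\mapsto\min(S\sem k)$.
Let $(k_j:j<\nu)$ be a strictly increasing continuous sequence in $\nu$ with $k_0=0$ and $k_{j+1}>b(k_j)$. Each $S$ meets $[k_j,k_{j+1})$ for almost all $j$. So it suffices to color this interval by the parity of $j$.

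List the bounded subsets of $\kappa$ as $\{r_\xi:\xi<\lambda\}$. For $\gamma<\lambda$ choose $w_\gamma:\nu\to 2$ which splits all those sets $u_\gamma[r_\xi]$, $\xi<\gamma$, that have size $\nu$. Put
\[ c(\gamma,\alpha)=w_\gamma(u_\gamma(\alpha)). \]

Fix $R\in[\kappa]^\kappa$. We claim that $u_\gamma[R]$ has size $\nu$ for all but at most $\nu$ many $\gamma$. Otherwise $\kappa$ many of these sets are bounded in $\nu$. Then there are $k<\nu$ and
$D\in[\lambda]^\nu$ with $u_\gamma[R]\sub k$ for all $\gamma\in D$. By Lemma~\ref{chain}, for large $\alpha\in R$ the map $\gamma\mapsto u_\gamma(\alpha)$ is one-to-one from $D$ into $k$, which is impossible.

Choose $\xi^*<\lambda$ such that all the sets $R\cap\eta$, $\eta<\kappa$, occur among the $r_\xi$ with $\xi<\xi^*$. Suppose $\gamma\geq\xi^*$ and $|u_\gamma[R]|=\nu$. Since $\kappa$ is regular, there is $\eta<\kappa$ with
$|u_\gamma[R\cap\eta]|=\nu$. So $w_\gamma$ splits $u_\gamma[R\cap\eta]$, and the $\gamma$-th row splits $R$. By the claim, this applies to almost all $\gamma<\lambda$.
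\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Corollary~\ref{small} we may assume $\bb_\kappa>\lambda$. Case (1) is then Proposition~\ref{colCH}. In cases (2) and (3), $\nu$ is regular and $\kappa\leq\bb_\nu\leq\dd_\nu\leq\lambda$.
If $\bb_\nu=\kappa$, Theorem~\ref{columns} applies. If $\bb_\nu=\lambda$, we must be in case (2). Then $2^\nu=\lambda$, and Theorem~\ref{rows} applies.
\end{proof}

\begin{cor}\label{necessary}
Assume $\SP(\omega_1)$. Then
\begin{enumerate}
\item $2^{\aleph_0}\geq\aleph_3$ and $\bb_{\omega_1}\geq\aleph_3$,
\item $\bb\geq\aleph_2$ or $\dd\geq\bb_{\omega_1}$, and
\item Chang's conjecture fails.
\end{enumerate}
\end{cor}

\begin{proof}
(1) follows from Theorem~\ref{main} and Corollary~\ref{small}, and then (2) follows from Theorem~\ref{columns}. For (3), take the functions $u_\gamma$ of Lemma~\ref{chain}. Chang's conjecture would give
an elementary submodel $M$ of a large $H(\chi)$ which contains $(u_\gamma:\gamma<\omega_2)$, such that $\alpha=M\cap\omega_1$ is a countable ordinal and $M\cap\omega_2$ is uncountable.
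Two functions $u_\beta,u_\gamma$ with distinct indices in $M$ agree only below $\alpha$. So $\gamma\mapsto u_\gamma(\alpha)$ would be one-to-one from $M\cap\omega_2$ into $\omega$.
\end{proof}

\section{Models}\label{models}

{\sc Models for the cases of the proof.} Let $\nu=\omega$. The following situations are handled by Corollary~\ref{small}, Proposition~\ref{colCH}, Theorem~\ref{columns}, and Theorem~\ref{rows}, respectively.
None of them is covered by the theorem of Erd\H{o}s, Hajnal, and Rado.

\begin{obs}
Each of the following is consistent with $2^{\aleph_1}=\aleph_3$.
\begin{enumerate}
\item {\rm CH} and $\bb_{\omega_1}=\aleph_2$.
\item {\rm CH} and $\bb_{\omega_1}=\aleph_3$.
\item $\bb=\aleph_1<2^{\aleph_0}=\aleph_2<\bb_{\omega_1}$.
\item $\bb=2^{\aleph_0}=\aleph_2<\bb_{\omega_1}$.
\end{enumerate}
\end{obs}

\begin{proof}
Start from GCH. For (1) add $\aleph_3$ Cohen subsets of $\omega_1$, and for (2) iterate $\omega_1$-Hechler forcing $\omega_3$ times; see~\cite{BBFM18}. For (3) and (4), extend the model of (2) by a finite
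support iteration of length $\omega_2$ of Cohen forcing or of Hechler forcing, respectively. A ccc forcing bounds each new element of $\omega_1^{\omega_1}$ by an old one, so $\bb_{\omega_1}=\aleph_3$ persists.
\end{proof}

Property (C) only refers to sets of size $\nu$. It therefore survives in every cardinal preserving extension without new $\nu$-sequences of ordinals. This explains the contrast with
Martin's axiom. A forcing axiom for countably closed posets which yields $\bb_{\omega_1}>\aleph_2$ produces, together with CH, a counterexample to $\SP(\omega_1)$ that no such poset can destroy without collapsing cardinals.

\bigskip

\noindent{\sc Limits of the result.} In Laver's model~\cite{La82}, CH holds and every coloring of $\omega_2\times\omega_1$ is constant on a rectangle with two uncountable sides. So Theorem~\ref{main} cannot be strengthened to exclude
homogeneous rectangles of size $\kappa\times\kappa$, and the assumption $\bb_\kappa>\lambda$ cannot be dropped from Proposition~\ref{colCH}. Nor does the theorem extend to all regular uncountable $\kappa$ with $2^{<\kappa}=\kappa$,
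because of the supercompact case in item (ii) of the Introduction. Both remarks assume the consistency of the large cardinals involved.

Our arguments say nothing when $\bb$ and $\bb_{\omega_1}$ are both at least $\aleph_3$.

\begin{ques}
Is $\SP(\omega_1)$ consistent with $2^{\aleph_0}\geq\aleph_3$? Does Martin's axiom with $2^{\aleph_0}\geq\aleph_3$ refute it?
\end{ques}

Regularity of $\nu$ was used in Lemma~\ref{uniform} and in Theorem~\ref{rows}.

\begin{ques}
Does $\SP(\nu^+)$ fail whenever $\nu$ is singular and $2^\nu=\nu^{++}$?
\end{ques}

\begin{thebibliography}{BBFM18}

\bibitem[Br19]{Br19} J. Brendle, {\em The higher Cicho\'n diagram in the degenerate case}, arXiv:1907.03111.

\bibitem[BBFM18]{BBFM18} J. Brendle, A. Brooke-Taylor, S.-D. Friedman, and D. Montoya, {\em Cicho\'n's diagram for uncountable cardinals}, Israel J. Math. 225 (2018), 959--1010.

\bibitem[EHR65]{EHR65} P. Erd\H{o}s, A. Hajnal, and R. Rado, {\em Partition relations for cardinal numbers}, Acta Math. Acad. Sci. Hungar. 16 (1965), 93--196.

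\bibitem[GS12a]{GS12a} S. Garti and S. Shelah, {\em A strong polarized relation}, J. Symbolic Logic 77 (2012), 766--776.

\bibitem[GS12b]{GS12b} S. Garti and S. Shelah, {\em Strong polarized relations for the continuum}, Ann. Comb. 16 (2012), 271--276.

\bibitem[GS16a]{GS16a} S. Garti and S. Shelah, {\em Open and solved problems concerning polarized partition relations}, Fund. Math. 234 (2016), 1--14.

\bibitem[GS16b]{GS16b} S. Garti and S. Shelah, {\em How you are with $\mathfrak{s}$ and $\mathfrak{r}$?}, arXiv:1609.00242.

\bibitem[La82]{La82} R. Laver, {\em An $(\aleph_2,\aleph_2,\aleph_0)$-saturated ideal on $\omega_1$}, in: Logic Colloquium '80, North-Holland, 1982, 173--180.

\bibitem[Mo06]{Mo06} J. T. Moore, {\em A solution to the $L$ space problem}, J. Amer. Math. Soc. 19 (2006), 717--736.

\bibitem[Pr72]{Pr72} K. Prikry, {\em On a problem of Erd\H{o}s, Hajnal and Rado}, Discrete Math. 2 (1972), 51--59.

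\bibitem[RS18]{RS18} D. Raghavan and S. Shelah, {\em Two results on cardinal invariants at uncountable cardinals}, arXiv:1801.09369.

\bibitem[RT13]{RT13} A. Rinot and S. Todor\v{c}evi\'c, {\em Rectangular square-bracket operation for successor of regular cardinals}, Fund. Math. 220 (2013), 119--128.

\bibitem[Sh94]{Sh94} S. Shelah, {\em Cardinal Arithmetic}, Oxford Logic Guides 29, Oxford University Press, 1994.

\bibitem[To88]{To88} S. Todor\v{c}evi\'c, {\em Oscillations of real numbers}, in: Logic Colloquium '86, North-Holland, 1988, 325--331.

\end{thebibliography}

\end{document}
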